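\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{step}{Step}

\title{Counting Induced Paths in Digraphs\\ without Transitive Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call an oriented graph $T$-free if it contains no transitive triangle. Choi, Lidick\'y and Pfender conjectured that, among $T$-free oriented graphs on $n$ vertices, a balanced blow-up of the directed $(k+1)$-cycle has the most induced directed $k$-vertex paths. Using flag algebras, they confirmed this for $k=4$ when $n$ is large or divisible by $5$. We prove the conjecture for every $k$ and every $n$, and show that there are no other extremal digraphs when $n>k\ge4$. The proof is a double count with reciprocal weights, in the manner of Seymour and Sullivan. We also show that for each $k\ge5$, an arbitrary oriented graph has at most $n^k/(k+0.44)^{k-1}$ such paths, which is within a factor $1.75$ of best possible.
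\end{abstract}

\section{Introduction}

First we fix our notation. Digraphs are finite and have no loops, parallel edges or directed cycles of length two; that is, they are oriented graphs. The edge from $u$ to $v$ is written $uv$. The sets of out-neighbors and in-neighbors of $v$ are $N^+(v)$ and $N^-(v)$, and their sizes are $\delta^+(v)$ and $\delta^-(v)$. A \emph{transitive triangle} consists of three edges $uv,vw,uw$, and a digraph containing none is \emph{$T$-free}.

An \emph{induced $k$-path} is a sequence $v_1\cdots v_k$ of distinct vertices such that $v_iv_j$ is an edge exactly when $j=i+1$. The number of induced $k$-paths in a digraph $G$ is denoted by $\tilde P_k(G)$.

A list of nonnegative integers is \emph{balanced} if any two entries differ by at most one. A \emph{blow-up} of the directed cycle $\vec C_{k+1}$ has its vertex set partitioned into classes $V_0,\dots,V_k$, possibly empty. Its edges are the pairs $uv$ with $u\in V_i$ and $v\in V_{i+1}$ for some $i$, where $V_{k+1}=V_0$. The blow-up is \emph{balanced} if its list of class sizes is.

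Our main result concerns the largest possible value of $\tilde P_k(G)$ when $G$ is $T$-free. Choi, Lidick\'y and Pfender \cite{CLP} conjectured that it is attained by a balanced blow-up of $\vec C_{k+1}$, which has about $n^k/(k+1)^{k-1}$ induced $k$-paths. They gave a computer-assisted proof for $k=4$, provided that $n$ is sufficiently large or divisible by $5$. For general $k$ they obtained the upper bound $(1+o(1))n^k/k^{k-1}$, and we know of no later improvement. In Section \ref{sec:main} we prove the conjecture in full:

\begin{thm}\label{thm:intro1}
Let $k\ge2$. No $T$-free digraph on $n$ vertices has more induced $k$-paths than a balanced blow-up of $\vec C_{k+1}$ on $n$ vertices. If $n>k\ge4$, then the balanced blow-ups are the only $T$-free digraphs attaining the maximum.
\end{thm}

The idea comes from the work of Seymour and Sullivan \cite{SS} on four-vertex paths in digraphs with no short directed cycle. They weight each directed $4$-cycle by the reciprocals of the numbers of ways to complete it. The sets of completing vertices are disjoint, so every weight is large, while summing in the other order shows that the total weight is small. Products of such reciprocals were later used to count cycles by Kr\'al', Norin and Volec \cite{KNV}. That is the method behind the general bound in \cite{CLP}, and it was applied in both directions around a directed cycle in \cite{GJKKS}.

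The difficulty with paths is that in a blow-up of $\vec C_{k+1}$ each path misses a class, and a sharp count must allow for this class although the path does not visit it. We handle this in two ways. We count the extensions of a path at both ends together (Lemma \ref{lem:extend}), and we add a sum of degrees to the reciprocal weight. Every path in every balanced blow-up then has weight exactly $2n$, which is why the result is exact for all $n$.

Our second result drops the assumption that $G$ is $T$-free. The best general bound we know of in the literature is $\tilde P_k(G)\le n^k/(k-1)^{k-1}$, also from \cite{CLP}. In Section \ref{sec:general} we improve it:

\begin{thm}\label{thm:intro2}
For $k\ge5$, every digraph $G$ on $n$ vertices satisfies $\tilde P_k(G)\le n^k/(k+0.44)^{k-1}$.
\end{thm}

\section{The Conjectures and an Extension Lemma}\label{sec:conj}

The statement we shall prove is Conjecture \ref{conj:free} below. It was posed in \cite{CLP} together with an unrestricted version.

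\begin{conj}[Choi, Lidick\'y and Pfender]\label{conj:free}
Among $T$-free digraphs $G$ on $n$ vertices, a balanced blow-up of $\vec C_{k+1}$ maximizes $\tilde P_k(G)$.
\end{conj}

\begin{conj}[Choi, Lidick\'y and Pfender, asymptotic form]\label{conj:all}
For fixed $k$, the maximum of $\tilde P_k(G)$ over all digraphs $G$ on $n$ vertices is $(1+o(1))\,n^k/((k+1)^{k-1}-1)$.
\end{conj}

The value in Conjecture \ref{conj:all} is attained by repeating the blow-up construction inside each class. For $k=3$ it is the value conjectured by Thomass\'e (see \cite{SS}), and a proof by Hladk\'y, Kr\'al' and Norin is reported as announced in \cite{CLP}. For $k=4$, bounds from flag algebras appear in \cite{BGK}.

Without $T$-freeness, the iterated balanced blow-up is not extremal for every $n$. Take the digraph on $\mathbb Z/8\mathbb Z$ with edges from $i$ to $i+1$ and to $i+2$. From each vertex, the step sequences $(1,2,1)$, $(1,2,2)$, $(2,1,2)$ and $(2,2,1)$ give induced $4$-paths, for a total of $32$. A balanced blow-up of $\vec C_5$ on eight vertices has only $28$, and its classes are too small for iteration to add any.

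We need some notation for counting in blow-ups. For a list $x_1,\dots,x_j$, put
\[
e(x_1,\dots,x_j)=\sum_{i=1}^j\ \prod_{l\ne i}x_l .
\]
Empty sums are $0$ and empty products are $1$. For integers $j\ge1$ and $r\ge0$, let $\Pi_j(r)$ be the product of the balanced list with $j$ entries and sum $r$, and let $F_j(r)$ be the value of $e$ on that list.

Let $z=\lfloor r/j\rfloor$ be a smallest entry of this list. Let $A$ be the product of the other $j-1$ entries, and let $B$ be the value of $e$ on them. Replacing $z$ by $z+1$ gives the balanced list with sum $r+1$, so
\begin{equation}\label{eq:inc}
\begin{aligned}
\Pi_j(r)&=Az, &\qquad \Pi_j(r+1)&=A(z+1),\\
F_j(r)&=A+Bz, & F_j(r+1)&=A+B(z+1).
\end{aligned}
\end{equation}
Thus $\Pi_j$ and $F_j$ are nondecreasing. If $r+1\ge j\ge2$, then the other entries are positive, so $A,B>0$ and both functions increase strictly from $r$ to $r+1$.

\begin{lemma}\label{lem:balance}
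Let $x_1,\dots,x_j$ be nonnegative integers with sum $r$. Then $x_1\cdots x_j\le\Pi_j(r)$ and $e(x_1,\dots,x_j)\le F_j(r)$. If $r\ge j\ge3$, the second inequality is strict unless the list is balanced.
\end{lemma}

\begin{proof}
Suppose that $x_1\ge x_2+2$, say, and move one unit from $x_1$ to $x_2$. The product increases by $(x_1-x_2-1)x_3\cdots x_j$, and $e$ increases by $(x_1-x_2-1)e(x_3,\dots,x_j)$. Finitely many such moves produce a balanced list. If $r\ge j\ge3$, the entries not involved in the last move are positive, so that move increases $e$ strictly.
\end{proof}

Part (a) of the next lemma is the counting argument of Pippenger and Golumbic \cite{PG}. Part (b) is what accounts for the missing class: only $j-1$ vertices are added, yet the available vertices are shared among $j$ entries.

\begin{lemma}\label{lem:extend}
Let $Q$ be an induced path in a digraph, let $U$ be a set of $r$ vertices not on $Q$, and let $j\ge1$.
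\begin{enumerate}
\item[(a)] At most $\Pi_j(r)$ induced paths arise from $Q$ by adding $j$ vertices of $U$ after its last vertex. The same holds for adding them before its first vertex.
\item[(b)] At most $F_j(r)$ induced paths arise from $Q$ by adding a total of $j-1$ vertices of $U$, divided in any way between its two ends.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements are clear for $j=1$, and we use induction on $j$.

For (a), suppose the last vertex of $Q$ has $x$ out-neighbors in $U$. The first added vertex is one of them, and no later vertex is. Hence there are at most $x\,\Pi_{j-1}(r-x)\le\Pi_j(r)$ extensions. The other end is symmetric.

For (b), let $X$ be the set of in-neighbors in $U$ of the first vertex of $Q$, and let $x=|X|$. An extension that adds nothing before $Q$ contains no vertex of $X$, so by (a) there are at most $\Pi_{j-1}(r-x)$ of these. Every other extension has a vertex of $X$ immediately before $Q$ and contains no second vertex of $X$. By induction there are at most $xF_{j-1}(r-x)$ of those. The sum
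\[
\Pi_{j-1}(r-x)+xF_{j-1}(r-x)
\]
is the value of $e$ on the list consisting of $x$ and the balanced list with $j-1$ entries and sum $r-x$. By Lemma \ref{lem:balance} it is at most $F_j(r)$.
\end{proof}

\section{Induced $k$-vertex Paths in $T$-free Digraphs}\label{sec:main}

This section is devoted to the following theorem.

\begin{thm}\label{thm:main}
Let $k\ge3$, and let $G$ be a $T$-free digraph on $n$ vertices. Then
\[
\tilde P_k(G)\le F_{k+1}(n).
\]
If $n>k\ge4$ and equality holds, then $G$ is a balanced blow-up of $\vec C_{k+1}$.
\end{thm}

The bound is attained for every $n$. A blow-up of $\vec C_{k+1}$ is $T$-free, and its induced $k$-paths are obtained by omitting one class and choosing a vertex from each of the others. It therefore has $e(|V_0|,\dots,|V_k|)$ of them, which is $F_{k+1}(n)$ in the balanced case. So Theorem \ref{thm:main} gives Theorem \ref{thm:intro1} for $k\ge3$. The case $k=2$ follows from Tur\'an's theorem, since any four pairwise adjacent vertices contain a transitive triangle.

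The proof needs three lemmas. The first is numerical, and the other two bound the weights of paths from below and from above.

Fix $k\ge3$ and $n$. Given nonnegative integers $a,b$ with $a+b\le n$, put $r=n-a-b$. For integers $0\le x\le r$ and $c\ge0$, define
\[
p(x)=\Pi_{k-2}(r-x),\qquad f(x)=F_{k-2}(r-x),\qquad g_c(x)=\max_{x\le y\le r}(c+y)\,p(y),
\]
where $y$ ranges over integers. For integers $0\le s,t\le r$, define
\[
L(s,t)=ab(s+t)\,f(\max\{s,t\})+a\bigl(s\,p(s)+g_b(s)\bigr)+b\bigl(t\,p(t)+g_a(t)\bigr).
\]
In the application, $a$ and $b$ will be the in-degree and out-degree of a vertex $v$. The numbers $s$ and $t$ will be two estimates for the size of the class of $v$, one from an in-neighbor and one from an out-neighbor.

\begin{lemma}\label{lem:numeric}
We have $L(s,t)\le2F_{k+1}(n)$. If equality holds with $n>k\ge4$ and $s,t\ge1$, then $a,b\ge1$, $s=t$ and $r-t\ge k-2$.
\end{lemma}

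\begin{proof}
Let $h=\lfloor r/(k-1)\rfloor$. For $1\le x\le r$, apply (\ref{eq:inc}) to the balanced list with $k-2$ entries and sum $r-x$. With $z=\lfloor(r-x)/(k-2)\rfloor$, this gives
\begin{equation}\label{eq:pf}
p(x)=Az,\quad p(x-1)=A(z+1),\quad f(x)=A+Bz,\quad f(x-1)=A+B(z+1).
\end{equation}
Note that $x\le z$ if and only if $x\le h$.

If $x\le h$, then $A>0$, and
\[
xp(x)-(x-1)p(x-1)=A(z-x+1)>0,
\]
\[
xf(x)-(x-1)f(x-1)=A+B(z-x+1)>0.
\]
If $x>h$, then
\[
(c+x-1)p(x-1)-(c+x)p(x)=A(c+x-1-z)\ge0.
\]
Consequently:
\begin{enumerate}
\item[(i)] $xp(x)$ and $xf(x)$ are strictly increasing for $0\le x\le h$;
\item[(ii)] if $x\ge h$ then $g_c(x)=(c+x)p(x)$, and if $x\le h$ then the maximum defining $g_c(x)$ is attained at some $y\le h$.
\end{enumerate}

We treat the case $s=t$ first, and then move $s$ and $t$ toward each other.

\begin{step}\label{st:diag}
For $0\le x\le r$ we have $L(x,x)\le2F_{k+1}(n)$. If $n>k$ and equality holds, then $a,b\ge1$ and $r-x\ge k-2$.
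\end{step}

The number $L(x,x)$ is the sum of
\[
K=ab\,xf(x)+a\,xp(x)+b\,g_a(x)
\]
and the same expression with $a$ and $b$ exchanged. By symmetry it suffices to bound $K$. By (ii), $g_a(x)=(a+y)p(y)$ for some $y$ with $y=x$ or $x<y\le h$. By (i),
\begin{equation}\label{eq:K}
K\le aby\,f(y)+(ay+ab+by)\,p(y).
\end{equation}
The right side equals $e(a,b,y,z_1,\dots,z_{k-2})$, where $z_1,\dots,z_{k-2}$ is the balanced list with sum $r-y$. These $k+1$ numbers have sum $n$, so $K\le F_{k+1}(n)$ by Lemma \ref{lem:balance}.

If equality holds and $n>k$, then the $k+1$ numbers form a balanced list, and so all of them are positive. In particular $a,b\ge1$. By (i), equality in (\ref{eq:K}) now forces $y=x$, and hence $r-x\ge k-2$.

\begin{step}\label{st:down}
If $s>t$ and $s>h$, then $L(s,t)\le L(s-1,t)$. The inequality is strict if, in addition, $k\ge4$, $a,b,t\ge1$ and $r-(s-1)\ge k-2$.
\end{step}

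By (ii), for $x\in\{s-1,s\}$ the part of $L(x,t)$ that depends on $x$ is
\[
ab\bigl((x+t)f(x)+p(x)\bigr)+2a\,xp(x).
\]
Using (\ref{eq:pf}) with $x=s$, we obtain
\[
L(s-1,t)-L(s,t)=abB(s+t-1-z)+2aA(s-1-z).
\]
This is nonnegative because $z\le s-1$. Under the additional assumptions we have $B>0$, as noted after (\ref{eq:inc}), and so the first term is positive.

\begin{step}\label{st:up}
If $t<s\le h$, then $L(s,t)\le L(s,s)$. The inequality is strict if $b\ge1$.
\end{step}

We claim that
\begin{equation}\label{eq:slope}
p(y)\le p(s)+(s-y)f(s)\qquad\text{for }0\le y\le s.
\end{equation}
For $k=3$ this is an equality, since $p(x)=r-x$ and $f(x)=1$. Let $k\ge4$, and put $z=\lfloor(r-s)/(k-2)\rfloor$ and $d=s-y$. Then $z\ge s\ge1$ and $0\le d\le z$. Repeated use of (\ref{eq:inc}) gives $p(y)\le(1+1/z)^dp(s)$. The ratio $f(s)/p(s)$ is the sum of the reciprocals of a balanced list with at least two entries, the smallest being $z$. It is therefore at least $1/z+1/(z+1)$. So it suffices to show that
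\[
\Bigl(1+\frac1z\Bigr)^d\le1+d\Bigl(\frac1z+\frac1{z+1}\Bigr).
\]
The left side is convex in $d$, and the two sides agree at $d=0$. At $d=z$ the inequality reads $(1+1/z)^z\le2+z/(z+1)$. This holds for $z=1,2$, and for $z\ge3$ the left side is below $2.72$ while the right side is at least $2.75$. The claim follows.

For $t\le y\le s$, (\ref{eq:slope}) and (i) give
\[
(a+y)p(y)\le(a+s)p(s)+a(s-t)f(s).
\]
Hence $g_a(t)\le g_a(s)+a(s-t)f(s)$, and so
\begin{align*}
L(s,s)-L(s,t)&=ab(s-t)f(s)+b\bigl(g_a(s)-g_a(t)\bigr)+b\bigl(sp(s)-tp(t)\bigr)\\
&\ge b\bigl(sp(s)-tp(t)\bigr).
\end{align*}
Step \ref{st:up} now follows from (i).

\medskip
To finish, we may assume $s\ge t$, since $L$ is unchanged on exchanging $(a,s)$ with $(b,t)$. Apply Step \ref{st:down} as long as possible, and then Step \ref{st:up} if the two arguments still differ. We reach a pair $(x,x)$ without decreasing $L$, so Step \ref{st:diag} gives the inequality.

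Suppose equality holds, with $n>k\ge4$ and $s,t\ge1$. Then no move increased $L$, and Step \ref{st:diag} gives $a,b\ge1$ and $r-x\ge k-2$. Step \ref{st:up} was not used, since it would have been strict. If Step \ref{st:down} was used, then its last use led from $(t+1,t)$ to $(t,t)=(x,x)$, and this too would have been strict. Hence $s=t=x$, as required.
\end{proof}

From now on, $G$ is a $T$-free digraph on $n$ vertices. For a vertex $v$ we take $a=\delta^-(v)$ and $b=\delta^+(v)$ in the definitions above, and speak of $r,p,f,g_c$ and $L$ \emph{at $v$}. We use $T$-freeness only through the following fact:
\begin{equation}\label{eq:disjoint}
\text{for }u\in N^-(v)\text{ and }w\in N^+(v),\text{ each of }N^+(u),\,N^-(w)\text{ is disjoint from }N^-(v)\cup N^+(v).
\end{equation}
Indeed, a vertex of $N^+(u)$ adjacent to $v$ in either direction forms a transitive triangle with $u$ and $v$, and the same applies to $N^-(w)$. In particular, $\delta^+(u)$ and $\delta^-(w)$ lie between $1$ and $r$.

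Let $P=v_1\cdots v_k$ be an induced $k$-path. For $3\le i\le k$, let $M_i$ be the set of vertices $x$ for which $v_1\cdots v_{i-1}x$ is an induced path, and let $m_i=|M_i|$. Since $v_i\in M_i$, we have $m_i\ge1$. Define
\[
\omega^+(P)=\sum_{i=1}^{k-1}\delta^+(v_i)+\frac{g_a(\delta^-(v_2))}{m_3m_4\cdots m_k},
\]
where $a$ and $g_a$ are taken at $v_1$. Symmetrically, for $1\le i\le k-2$ let $m_i'$ be the number of vertices $x$ for which $xv_{i+1}\cdots v_k$ is an induced path, and define
\[
\omega^-(P)=\sum_{i=2}^{k}\delta^-(v_i)+\frac{g_b(\delta^+(v_{k-1}))}{m_1'm_2'\cdots m_{k-2}'},
\]
where $b$ and $g_b$ are taken at $v_k$. Reversing all edges of $G$ exchanges the two definitions. The \emph{weight} of $P$ is $\omega(P)=\omega^+(P)+\omega^-(P)$.

\begin{lemma}\label{lem:lower}
Every induced $k$-path $P$ has $\omega(P)\ge2n$.
\end{lemma}

\begin{proof}
By symmetry it suffices to show $\omega^+(P)\ge n$. Work at $v_1$, and put $t=\delta^-(v_2)$ and $m=m_3+\dots+m_k$.

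The sets $M_i$ are pairwise disjoint, because the vertices of $M_i$ are out-neighbors of $v_{i-1}$ and those of $M_l$ with $l>i$ are not. They all avoid $N^-(v_1)\cup N^+(v_1)\cup N^-(v_2)$, which has $a+b+t$ vertices by (\ref{eq:disjoint}). Thus $y=r-m$ satisfies $t\le y\le r$, and
\[
g_a(t)\ge(a+r-m)\,\Pi_{k-2}(m)\ge(n-b-m)\,m_3\cdots m_k.
\]
Also $\delta^+(v_1)=b$, and $\delta^+(v_{i-1})\ge m_i$ for $3\le i\le k$. Therefore
\[
\omega^+(P)\ge b+m+(n-b-m)=n.\qedhere
\]
\end{proof}

Next we distribute the weight of $P$ among its vertices. For $i>1$, the term $\delta^+(v_{i-1})$ goes to $v_i$. For $i<k$, the term $\delta^-(v_{i+1})$ goes to $v_i$. The fraction in $\omega^+(P)$ goes to $v_1$, and the fraction in $\omega^-(P)$ goes to $v_k$. Let $\omega(v)$ be the total that $v$ receives from all induced $k$-paths. Then
\begin{equation}\label{eq:double}
\sum_P\omega(P)=\sum_{v\in V(G)}\omega(v).
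\end{equation}

\begin{lemma}\label{lem:upper}
Every vertex $v$ has $\omega(v)\le2F_{k+1}(n)$. If $n>k\ge4$ and equality holds, then $N^-(v)$ and $N^+(v)$ are nonempty, and for all $u\in N^-(v)$ and $w\in N^+(v)$:
\begin{enumerate}
\item[(a)] $N^+(u)=N^-(w)$;
\item[(b)] $r-\delta^-(w)\ge k-2$, and exactly $\Pi_{k-2}(r-\delta^-(w))$ induced $k$-paths begin with $vw$, where $r$ is taken at $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work at $v$. Let $u$ range over $N^-(v)$ and $w$ over $N^+(v)$, and write $s_u=\delta^+(u)$ and $t_w=\delta^-(w)$. There are three kinds of induced $k$-path through $v$.

First consider those containing $u,v,w$ consecutively. Their other $k-3$ vertices avoid $N^-(v)$, $N^+(v)$, $N^+(u)$ and $N^-(w)$. By (\ref{eq:disjoint}) and Lemma \ref{lem:extend}(b), the number of these paths is at most
\begin{equation}\label{eq:mid}
F_{k-2}\bigl(r-|N^+(u)\cup N^-(w)|\bigr)\le f(\max\{s_u,t_w\}).
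\end{equation}
(There are none if $uvw$ is not induced.) Each of them gives $s_u+t_w$ to $v$.

Next consider those beginning with $vw$. Their other $k-2$ vertices avoid $N^-(v)$, $N^+(v)$ and $N^-(w)$, so by Lemma \ref{lem:extend}(a) there are at most $p(t_w)$ of them. Each gives $t_w+g_a(t_w)/(m_3\cdots m_k)$ to $v$. Starting from $vw$, choose $v_3,\dots,v_k$ in turn, each uniformly from the corresponding set $M_i$, and stop if that set is empty. A given path is produced with probability $1/(m_3\cdots m_k)$, so these reciprocals sum to at most $1$. Hence the paths beginning with $vw$ give at most $t_wp(t_w)+g_a(t_w)$ to $v$ in total.

By symmetry, the paths ending with $uv$ give at most $s_up(s_u)+g_b(s_u)$ to $v$ in total. Altogether,
\begin{equation}\label{eq:charge}
\begin{split}
\omega(v)\le{}&\sum_{u,w}(s_u+t_w)f(\max\{s_u,t_w\})\\
&+\sum_u\bigl(s_up(s_u)+g_b(s_u)\bigr)+\sum_w\bigl(t_wp(t_w)+g_a(t_w)\bigr).
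\end{split}
\end{equation}
If $a,b\ge1$, the right side is the average of $L(s_u,t_w)$ over the $ab$ pairs $(u,w)$. If $a=0<b$, it is the average of $L(t_w,t_w)$ over $w$, and the case $b=0<a$ is symmetric. If $a=b=0$, it is zero. In every case Lemma \ref{lem:numeric} gives $\omega(v)\le2F_{k+1}(n)$.

Suppose that $n>k\ge4$ and equality holds. Since $F_{k+1}(n)>0$, Lemma \ref{lem:numeric} shows that $a,b\ge1$, and that $s_u=t_w$ and $r-t_w\ge k-2$ for all $u,w$. Moreover, every path count used in (\ref{eq:charge}) has a positive coefficient, and so must equal its upper bound. This gives (b). It also gives equality in (\ref{eq:mid}). Since $F_{k-2}(r-t_w-1)<F_{k-2}(r-t_w)$, we conclude that $|N^+(u)\cup N^-(w)|=s_u=t_w$, which is (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $n\ge1$. By (\ref{eq:double}) and Lemmas \ref{lem:lower} and \ref{lem:upper},
\[
2n\,\tilde P_k(G)\le\sum_P\omega(P)=\sum_{v}\omega(v)\le2n\,F_{k+1}(n),
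\]
which is the required inequality.

Now let $n>k\ge4$ and suppose equality holds. Then equality holds in Lemma \ref{lem:upper} at every vertex. For a vertex $v$, part (a) of that lemma shows that the sets $N^+(u)$ with $u\in N^-(v)$ and the sets $N^-(w)$ with $w\in N^+(v)$ all coincide. Call this common set $C(v)$, and note that $v\in C(v)$. If $v'\in C(v)$, then $v$ and $v'$ have a common in-neighbor, so $C(v')=C(v)$. Thus these sets partition $V(G)$ into classes.

For every edge $vw$ we have $N^+(v)=C(w)$ and $N^-(w)=C(v)$. So each $v'\in C(v)$ has an edge to $w$, and hence $N^+(v')=C(w)$. It follows that the vertices of a class have the same out-neighborhood, which is itself a class. The same holds for in-neighborhoods.

Take an induced $k$-path $v_1\cdots v_k$ and an in-neighbor $v_0$ of $v_1$, and put $V_i=C(v_i)$. For $0\le i<l\le k$, the vertex $v_{i+1}$ is an out-neighbor of $v_i$ but not of $v_l$. Hence $V_0,\dots,V_k$ are distinct classes. Let $r'=n-|V_0|-|V_1|-|V_2|$. By Lemma \ref{lem:upper}(b), $r'\ge k-2$ and exactly $\Pi_{k-2}(r')$ induced $k$-paths begin with $v_1v_2$. Each of them continues through $V_3,\dots,V_k$ in order, so
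\[
\Pi_{k-2}(r')\le|V_3|\cdots|V_k|\le\Pi_{k-2}(|V_3|+\dots+|V_k|).
\]
Since $\Pi_{k-2}(r'-1)<\Pi_{k-2}(r')$, the classes $V_0,\dots,V_k$ cover $V(G)$. The out-neighborhood of $V_i$ is $V_{i+1}$ for $i<k$, so the in-neighborhood of $V_0$ can only be $V_k$. Thus $G$ is a blow-up of $\vec C_{k+1}$. Finally $e(|V_0|,\dots,|V_k|)=F_{k+1}(n)$, so the blow-up is balanced by Lemma \ref{lem:balance}.
\end{proof}

In particular, the maximum of $\tilde P_k(G)/\binom nk$ over $T$-free digraphs on $n$ vertices tends to $k!/(k+1)^{k-1}$, the value predicted in \cite{CLP}. The uniqueness statement does not extend to $k=3$. When $4$ divides $n$, every orientation of $K_{n/2,n/2}$ with all in-degrees and out-degrees equal to $n/4$ has $n^3/16=F_4(n)$ induced $3$-paths.

\section{Induced $k$-vertex Paths in Arbitrary Digraphs}\label{sec:general}

Put $\gamma=1/\ln2\approx1.4427$. We prove Theorem \ref{thm:intro2} in the following slightly stronger form.

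\begin{thm}\label{thm:general}
If $k\ge5$ and $G$ is a digraph on $n$ vertices, then $\tilde P_k(G)\le n^k/(k-1+\gamma)^{k-1}$.
\end{thm}

For an edge $uv$, the sets $N^+(u)$ and $N^-(v)$ may now overlap. Define
\[
z(uv)=\frac{|N^+(u)\cup N^-(v)|}{\gamma}.
\]
The next lemma shows that the reciprocals of these numbers can still serve as weights.

\begin{lemma}\label{lem:walks}
For each $l\ge1$, the sum of $\prod_{i=1}^l1/z(v_{i-1}v_i)$ over all directed walks $v_0\cdots v_l$ is at most $n$.
\end{lemma}

\begin{proof}
For an edge $uv$ let $m(uv)=|N^+(u)\cap N^-(v)|$, and put
\[
x(uv)=\frac{2\delta^+(u)-m(uv)}{\gamma},\qquad y(uv)=\frac{2\delta^-(v)-m(uv)}{\gamma}.
\]
Then $z=(x+y)/2\ge\sqrt{xy}$ on every edge.

Fix a vertex $u$ with $d=\delta^+(u)\ge1$. The numbers $m(uv)$ are the in-degrees of the digraph induced on $N^+(u)$, so any $j$ of them have sum at most $(d-1)+\dots+(d-j)$. Applying this to those that exceed an integer $c\ge0$, we get
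\[
\sum_{v\in N^+(u)}\max\{m(uv)-c,0\}\le\sum_{i=0}^{d-1}\max\{i-c,0\}.
\]
On $\{0,\dots,d-1\}$ the function $i\mapsto1/(2d-i)$ is increasing and convex. It is therefore a constant plus a nonnegative combination of the functions $\max\{i-c,0\}$. Hence
\[
\sum_{v\in N^+(u)}\frac1{x(uv)}\le\gamma\sum_{i=0}^{d-1}\frac1{2d-i}\le\gamma\ln2=1.
\]

Summing over $v_l,v_{l-1},\dots,v_0$ in turn shows that the products $\prod1/x(v_{i-1}v_i)$ have total at most $n$. By symmetry, so do the products $\prod1/y(v_{i-1}v_i)$. For each walk, the product in the lemma is at most the geometric mean of these two products, and hence at most their average.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $N=\tilde P_k(G)$, which we may assume is positive. There are $(k-1)N$ pairs $(P,uv)$ in which $P$ is an induced $k$-path and $uv$ is an edge of $P$. Let $\sigma$ be the geometric mean of $z(uv)$ over these pairs. Lemma \ref{lem:walks} with $l=k-1$ and the AM--GM inequality give
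\begin{equation}\label{eq:first}
N\le n\sigma^{k-1}.
\end{equation}

Let $c(uv)$ be the number of induced $k$-paths using the edge $uv$. Their other $k-2$ vertices avoid $N^+(u)\cup N^-(v)$. Lemma \ref{lem:extend}(b), together with Maclaurin's inequality $F_j(r)\le j(r/j)^{j-1}$, gives
\[
c(uv)\le(k-1)\Bigl(\frac{n-\gamma z(uv)}{k-1}\Bigr)^{k-2}.
\]
Give the pair $(P,uv)$ the weight $1/(c(uv)z(uv))$. By Lemma \ref{lem:walks} with $l=1$, the total weight is at most $n$. The geometric mean of $n-\gamma z(uv)$ over the pairs is at most its arithmetic mean, which is at most $n-\gamma\sigma$. So AM--GM applied to the weights yields
\begin{equation}\label{eq:second}
N\le n\sigma\Bigl(\frac{n-\gamma\sigma}{k-1}\Bigr)^{k-2}.
\end{equation}

Put $\sigma_0=n/(k-1+\gamma)$. At $\sigma=\sigma_0$, the right sides of (\ref{eq:first}) and (\ref{eq:second}) both equal $n\sigma_0^{k-1}$, the bound we want. If $\sigma\le\sigma_0$, we use (\ref{eq:first}). The right side of (\ref{eq:second}) is decreasing for $n/(\gamma(k-1))\le\sigma\le n/\gamma$, and this interval contains $\sigma_0$ because $\gamma(k-1)\ge k-1+\gamma$ for $k\ge5$. Since $\sigma\le n/\gamma$ always holds, (\ref{eq:second}) covers the case $\sigma>\sigma_0$.
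\end{proof}

Theorem \ref{thm:general} does not prove Conjecture \ref{conj:all}. For every $k\ge5$, however, it exceeds the conjectured value by a factor less than $\exp(2-\gamma)<1.75$. The corresponding factor for the bound $n^k/(k-1)^{k-1}$ lies between $5$ and $\exp(2)$.

\end{document}
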